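\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\UK}{\textnormal{\textsc{Unbounded Knapsack}}}
\newcommand{\BM}{\textnormal{\textsc{BMMaxConv}}}
\newcommand{\Window}{\textnormal{\textsc{Window}}}
\newcommand{\CountFalse}{\textnormal{\textsc{CountFalse}}}

\begin{document}

\title{Simpler Unbounded Knapsack via Dominance and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unbounded Knapsack on $n$ items with largest profit $\pmax$ and largest
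weight $\wmax$ can be solved in expected time $\Ot(n+(\pmax+\wmax)^{1.5})$
[Bringmann, Cassis '22]. The known proof is a reduction to bounded monotone
Max-Plus-Convolution, followed by a fast algorithm for that problem. We
simplify both parts:
\begin{itemize}
  \item \emph{The reduction:} The known reduction controls the values in its
  tables by the two-dimensional Steinitz Lemma, a binary search for the
  optimum, and clipping. We show that after one pass that deletes useless
  items, the values are under control automatically. What remains is a
  three-line recursion. An optimal solution can be recovered without
  computing any witnesses of convolutions.

  \item \emph{The convolution:} We give a one-page proof of the
  $\Ot(n^{1.5})$ bound for bounded monotone Max-Plus-Convolution
  [Chi, Duan, Xie, Zhang '22], in which false positives are counted by plain
  bisection.
\end{itemize}
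The only outside facts in the resulting proof are fast polynomial
multiplication and Chebyshev's bound on the number of primes.
\end{abstract}

\section{Introduction}

This paper gives a short and self-contained proof of the theorem of Bringmann
and Cassis on \UK{}.

\paragraph*{Exact Algorithms for \UK{}}
An instance consists of $n$ items with profits $p_i$ and weights $w_i$, and a
capacity $W$. Each item may be packed any number of times, and we seek the most
profitable packing of weight at most $W$. Algorithms with running time
$\Ot(n+\wmax^2)$~\cite{AT19,JR19} and $\Ot(n\,\wmax)$~\cite{CH22} are known,
where $\wmax$ is the largest weight. Bringmann and Cassis showed that one can
do much better when the largest profit $\pmax$ is small as
well.\footnote{The notation $\Ot$ hides factors polylogarithmic in the
parameters that appear in the bound.}

\begin{theorem}[{\cite[Theorem 1]{BC22}}]\label{thm:main}
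There is an algorithm for \UK{} that always returns an optimal solution and
has expected running time $\Ot(n+(\pmax+\wmax)^{1.5})$.
\end{theorem}

This is the result we reprove. Our argument in fact gives the bound
$\Ot(n+\wmax\sqrt{\pmax})$. Jin, Park, Saha and Xu~\cite{JPSX26} observed that
this refinement also follows by combining~\cite{BC22} with~\cite{BDP24}. The
reductions for 0-1-Knapsack, the approximation schemes and the hardness
results of~\cite{BC22} are separate statements, and we do not revisit them.

We know of no earlier proof of Theorem~\ref{thm:main} that avoids the
reduction of~\cite{BC22}. Vaughn's recent simplifications~\cite{Vau26} concern
other bounds, such as near-quadratic time for Bounded Knapsack. Following the
breakthrough of Alman and Vassilevska Williams~\cite{AV26}, Knapsack has truly
subquadratic algorithms in terms of $\wmax$ alone~\cite{Zho26}, but their
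exponent is far above $1.5$.

\paragraph*{Bounded Monotone Convolution}
Bringmann and Cassis use as a black box the algorithm of Chi, Duan, Xie and
Zhang~\cite{CDXZ22}, which computes the $(\max,+)$-convolution of monotone
sequences of length $L$ with entries in $[0,O(L)]$ in expected time
$\Ot(L^{1.5})$. Bringmann, D\"urr and Polak~\cite{BDP24} extended it to
arbitrary ranges of values. Jin et al.~\cite{JPSX26} streamlined it and
derandomized it with subpolynomial overhead. A reader who accepts this black
box will have a complete proof at the end of Section~\ref{sec:knapsack}. In
Section~\ref{sec:conv} we give a short proof of the black box too.

\subsection{Technical Overview}

\paragraph*{Exact algorithm for \UK{}}
Let $\calP[j]$ be the best profit for capacity $j$. It is known that a window
of $O(\wmax)$ entries of $\calP$ near $t$ can be computed by convolution from
such a window near $t/2$~\cite{AT19,JR19}. These windows are monotone, but
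their values can be far apart. For the two items $(p,w)=(N,1)$ and $(1,N)$,
the sequence $\calP$ grows by $N^2$ over $\wmax=N$ steps.

Most of the proof in~\cite{BC22} addresses this obstacle. It shows by the
Steinitz Lemma that a solution can be halved in weight, profit and cardinality
at once. It then guesses the optimum, clips each table to a band around the
scaled guess, and proves by induction that the clipped tables still decide
whether the guess is too large.

Our observation is that the obstacle is caused only by useless items, such as
$(1,N)$ above. Let $\rho$ be the best profit-to-weight ratio. Then $\calP[j]$
is always within $\pmax$ of $\rho j$, and we use this fact twice. First, an
item of weight more than $2\pmax/\rho$ is never worth packing, so windows of
width $O(\pmax/\rho)$ suffice. Second, on a window of that width $\calP$ grows
by only $O(\pmax)$. We can therefore convolve the true values of $\calP$.
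Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[t]
\centering\small
\caption{The two proofs of Theorem~\ref{thm:main}, with $\Delta=\pmax+\wmax$.}
\label{tab:comparison}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|lll|}
\hline
\textbf{Step} & \textbf{Bringmann and Cassis} & \textbf{This paper}\\
\hline
Splitting a solution & Steinitz Lemma in the plane & cut at the middle item\\
Bounding the values & guess $\OPT$, clip every table & delete useless items\\
Finding a solution & witness arrays via isolation & greedy value queries\\
Convolution & cited, then extended to $-\infty$ & proved in one page\\
Convolutions for $\OPT$ & $O(\log^2\Delta)$ & $O(\log\Delta)$\\
\hline
\end{tabular}
\end{table}

The individual tools are known. The deletion rule is a special case of the
dominance rule of Martello and Toth~\cite{MT90}; our contribution is to notice
that it bounds the values in every window. Related uses of profit-to-weight
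ratios are the prediction technique of~\cite{BHSS18} and the balancing step
for 0-1-Knapsack in~\cite{BDP24}. The recursion on two halves and one middle
item is taken from Chan and He's algorithm for change-making~\cite{CH22}. The
reduction of the capacity is folklore, see~\cite{BHSS18,CH22}. To recover a
solution we use the support argument of Eisenbrand and Shmonin~\cite{ES06} in
its lexicographic form~\cite{Kle22,DMZ23}. We prove everything we use from
these works.

\paragraph*{Algorithm for bounded monotone convolution}
We keep the plan of~\cite{CDXZ22}: count the pairs that attain a candidate
value modulo a random prime, and subtract the false positives. As
in~\cite{JPSX26}, the candidates come from an outer recursion that halves all
entries. Both papers locate the false positives by separating numbers into
high and low parts, arranging for the low parts to be small, and maintaining
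segments on which rounded entries are constant. We replace all of this by
bisection of the index range, guided by the bounds that monotonicity gives at
the ends of an interval. Dyadic recursions with similar corner tests appear in
algorithms for near-convex convolution~\cite{BC23,Vau26}.

\section{Preliminaries}

Let $\N=\{0,1,2,\dots\}$. For reals $a,b$, the interval $[a,b]$ is the set of
\emph{integers} $j$ with $a\le j\le b$. Logarithms have base $2$. We work on a
word RAM in which each input number fits in a word.

Weights and profits are positive integers (items of profit zero can be
ignored), and $\Delta:=\pmax+\wmax$. A \emph{solution} is a vector $x\in\N^n$
of multiplicities, with weight $w(x)=\sum_i x_iw_i$ and profit
$p(x)=\sum_i x_ip_i$.

\paragraph*{Profit Sequence}
For $j\in\N$ let $\calP[j]:=\max\{p(x) : x\in\N^n,\ w(x)\le j\}$. A solution
attaining this maximum is \emph{optimal for $j$}. The sequence $\calP$ is
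non-decreasing and $\OPT=\calP[W]$.

\paragraph*{\textsc{MaxConv}}
Our sequences have integer entries and are indexed by intervals. If $A$ and
$B$ are indexed by $I$ and $J$, then $A\oplus B$ is indexed by $I+J$ and
\[
  (A\oplus B)[k]:=\max\{A[i]+B[j] : i\in I,\ j\in J,\ i+j=k\}.
\]
We call a sequence \emph{monotone} if it is non-decreasing. Its \emph{spread}
is then its last entry minus its first. If $A$ and $B$ are monotone then so is
$A\oplus B$: unless $k$ is the last index, we can increase $i$ or $j$ by one in
a maximizing pair. The spread of $A\oplus B$ is the sum of the two spreads.

\paragraph*{\BM{}}
This is the problem of computing $A\oplus B$ for monotone sequences of bounded
spread. We prove the following bound of~\cite{CDXZ22,BDP24} in
Section~\ref{sec:conv}.

\begin{theorem}[\BM{}]\label{thm:conv}
If $A$ and $B$ are monotone, with length at most $L$ and spread at most
$M\ge1$, then $A\oplus B$ can be computed without error in expected time
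$\Ot(L\sqrt M)$.
\end{theorem}

\paragraph*{Standard facts}
Two polynomials of degree at most $d$ with coefficients in $\{0,1\}$ can be
multiplied over the integers in time $\Ot(d)$~\cite{SS71}. For every integer
$Q\ge2$ there are $\Omega(Q/\log Q)$ primes $q$ with $Q<q\le2Q$, and always at
least one (Chebyshev; see~\cite[Chapter 5]{Sho09}).

\section{Exact Algorithm for Unbounded Knapsack}\label{sec:knapsack}

The goal of this section is the following deterministic reduction.

\begin{theorem}\label{thm:reduction}
Suppose that monotone sequences of length $O(\wmax)$ and spread $O(\pmax)$ can
be convolved in time $T\ge\wmax$. Then $\OPT$ can be computed in time
$O(n+T\log\Delta)$, and an optimal solution in time $O(n+T\log^3\Delta)$.
\end{theorem}

Theorem~\ref{thm:conv} provides expected time $T=\Ot(\wmax\sqrt{\pmax})$.
Since $\wmax\sqrt{\pmax}\le\Delta^{1.5}$, Theorem~\ref{thm:main} follows by
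linearity of expectation.

\subsection{Preparations}

Number the items so that item $1$ has the largest ratio $\rho:=p_1/w_1$. No
solution earns more than $\rho$ per unit of weight, and capacity $j$ holds
$\lfloor j/w_1\rfloor$ copies of item $1$. Hence
\begin{equation}\label{eq:line}
  \rho j-\pmax\;\le\;\calP[j]\;\le\;\rho j\qquad\text{for all } j\in\N.
\end{equation}

\emph{Delete every item $i$ with $\rho w_i>2\pmax$.} Item $1$ survives, since
$\rho w_1=p_1$. Let $u\le\wmax$ be the largest remaining weight, so that
$\rho u\le2\pmax$. (The symbols $\pmax$ and $\wmax$ keep their original
values.) For $t\in\N$ define the \emph{window}
\[
  J_t:=[t-2u,\,t]\cap\N .
\]

\begin{lemma}[Spread Lemma]\label{lem:spread}
The deletion does not change $\calP$, and on every window $\calP$ has spread
at most $5\pmax$.
\end{lemma}
\begin{proof}
For a deleted item, \eqref{eq:line} gives $\calP[w_i]>\pmax\ge p_i$. Any
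solution containing it can thus be improved without gaining weight, so it
occurs in no optimal solution. For $j\in J_t$, \eqref{eq:line} gives
$\calP[t]-\calP[j]\le\rho(t-j)+\pmax\le2\rho u+\pmax\le5\pmax$.
\end{proof}

The next lemma serves only to keep $\log W$ out of the running time.

\begin{lemma}\label{lem:capacity}
Some optimal solution $x$ for $W$ satisfies $x_1w_1\ge W-u^2$.
\end{lemma}
\begin{proof}
Choose an optimal $x$ with $x_1$ as large as possible, and list its other
items with repetitions. If the list has at least $w_1$ entries, then two of
its prefixes, possibly including the empty one, have the same weight modulo
$w_1$. Replacing the items between them by copies of item $1$ of the same
total weight loses no profit and increases $x_1$, a contradiction. So the list
weighs at most $(w_1-1)u$. By optimality, the unused capacity is less than
$w_1$. Therefore $W-x_1w_1\le(w_1-1)u+w_1\le u^2$.
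\end{proof}

We may thus pack $\max\{0,\lceil(W-u^2)/w_1\rceil\}$ copies of item $1$ at the
outset and solve the problem for the remaining capacity. From now on we assume
$W\le u^2$. These preparations take time $O(n)$.

\subsection{The Algorithm}

For $c\in[0,u]$ let $G[c]$ be the largest profit of a single item of weight at
most $c$, or $0$ if there is none. The sequence $G$ is monotone, has spread at
most $\pmax$, and is computed once in time $O(n+u)$.

\begin{algorithm}[ht]
\caption{$\Window(t)$: Given $t\in\N$, returns the restriction of $\calP$ to
$J_t$.}\label{alg:window}
\begin{algorithmic}[1]
  \State \textbf{if} $t=0$ \textbf{then return} the single entry $\calP[0]=0$
  \State $A:=\Window(\lfloor t/2\rfloor)$
  \State \textbf{return} the restriction of $A\oplus A\oplus G$ to $J_t$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:window}
Algorithm~\ref{alg:window} is correct. For $t\le u^2$ it runs in time
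$O(T\log\Delta)$.
\end{lemma}
\begin{proof}
Let $t\ge1$ and $j\in J_t$. By induction, $A$ is the restriction of $\calP$ to
$J_{\lfloor t/2\rfloor}$. Every sum $\calP[a]+\calP[b]+G[c]$ with $a+b+c=j$ is
the profit of a solution of weight at most $j$, so it is at most $\calP[j]$.
We must find such a sum that reaches $\calP[j]$ and has
$a,b\in J_{\lfloor t/2\rfloor}$ and $c\in[0,u]$.

If $j=0$, take $a=b=c=0$. Otherwise list the items of an optimal solution for
$j$, and append dummy items of weight $1$ and profit $0$ until the total
weight is exactly $j$. Consider the first item at which the running weight
exceeds $j/2$. Let $c\le u$ be its weight, and let $a$ and $b$ be the total
weights before and after it. The three parts have profits at most $\calP[a]$,
$G[c]$ and $\calP[b]$, so $\calP[a]+\calP[b]+G[c]\ge\calP[j]$.

In both cases $a,b\le j/2$ and $a+b\ge j-u$. As $t-2u\le j\le t$, we obtain
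\[
  a,b\;\in\;[j/2-u,\ j/2]\cap\N\;\subseteq\;[t/2-2u,\ t/2]\cap\N
  \;\subseteq\;J_{\lfloor t/2\rfloor}.
\]

For the running time, the recursion has $O(\log\Delta)$ levels with two
convolutions each. Their inputs $A$, $A\oplus A$ and $G$ are monotone and have
length at most $4u+1$. By Lemma~\ref{lem:spread}, they have spread at most
$10\pmax$.
\end{proof}

The last entry of $\Window(W)$ is $\OPT$. This proves the first part of
Theorem~\ref{thm:reduction}.

\subsection{Solution Reconstruction}

Let $x$ be the lexicographically largest optimal solution for $W$. We show
that it has few non-zero coordinates, and then find each of them by binary
search.

\begin{lemma}\label{lem:support}
At most $\log(W+1)$ coordinates of $x$ are non-zero.
\end{lemma}
\begin{proof}
Every subset of the support of $x$ has its weight in $[0,W]$. If the lemma
fails, two of these subsets, with indicator vectors $y\ne z$, have equal
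weight. Then $x+(y-z)$ and $x-(y-z)$ are solutions of weight $w(x)$. Their
average profit is $\OPT$, so both are optimal. One of them is
lexicographically larger than $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reconstruction}
The solution $x$ can be computed in time $O(n+T\log^3\Delta)$.
\end{lemma}
\begin{proof}
Suppose we know $x':=(x_1,\dots,x_{i-1},0,\dots,0)$, and let $t:=W-w(x')$. The
solution $x-x'$ is optimal for $t$. If $y$ is any optimal solution for $t$,
then $x'+y$ is optimal for $W$, so $y_i\le x_i$ by the choice of $x$. Hence
$x_i\ge m$ if and only if some optimal solution for $t$ contains at least $m$
copies of item $i$, that is, if and only if
\begin{equation}\label{eq:test}
  mw_i\le t\qquad\text{and}\qquad\calP[t-mw_i]+mp_i=\calP[t].
\end{equation}

We process the items in order and store $\Window(t)$ for the current $t$.
Since $w_i\le u$, this lets us test~\eqref{eq:test} for $m=1$ in constant
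time. If the test fails, then $x_i=0$ and $t$ does not change. Otherwise we
find $x_i$ by binary search on $m$, calling $\Window(t-mw_i)$ for each test,
and then compute the window for the new $t$. By Lemma~\ref{lem:support} this
happens $O(\log\Delta)$ times, so there are $O(\log^2\Delta)$ calls in total.
Lemma~\ref{lem:window} gives the time bound.
\end{proof}

This completes the proof of Theorem~\ref{thm:reduction}.

\section{Algorithm for Bounded Monotone Convolution}\label{sec:conv}

It remains to prove Theorem~\ref{thm:conv}. After shifting indices and values,
$A$ and $B$ start at index $0$ and have entries in $[0,M]$. The main step is
to test one candidate value for each output entry.

\begin{lemma}[Counting Lemma]\label{lem:count}
Given a candidate $D[k]\in[0,2M+2]$ for every index $k$ of $A\oplus B$, we can
compute for all $k$ the number of indices $i$ with $A[i]+B[k-i]=D[k]$, without
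error and in total expected time $\Ot(L\sqrt M)$.
\end{lemma}
\begin{proof}
Let $f_k(i):=A[i]+B[k-i]-D[k]$, and let $I_k$ be the interval of those $i$ for
which this is defined. Set $Q:=\lceil\sqrt{2M+2}\,\rceil$. List the primes $q$
with $Q<q\le2Q$ by a sieve and pick one uniformly at random. An integer $z$
with $0<|z|\le2M+2\le Q^2$ has at most one prime divisor larger than $Q$, so
\begin{equation}\label{eq:prime}
  \Pr[\,q\text{ divides }z\,]=O(\log Q/Q).
\end{equation}
We count the $i\in I_k$ for which $f_k(i)$ is a multiple of $q$. From this we
subtract the number of \emph{false positives}, meaning the $i\in I_k$ for
which $f_k(i)$ is a non-zero multiple of $q$.

\medskip\noindent\textbf{Counting multiples.}
Compute the product
\[
  \Big(\sum_i X^iY^{A[i]\bmod q}\Big)\cdot\Big(\sum_j X^jY^{B[j]\bmod q}\Big).
\]
Its degree in $Y$ is less than $2q$, so the substitution $X=Y^{2q}$ reduces
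this to one univariate multiplication, in time $\Ot(LQ)$. With
$d:=D[k]\bmod q$, the count for $k$ is the sum of the coefficients of
$X^kY^{d}$ and $X^kY^{d+q}$.

\medskip\noindent\textbf{Counting false positives.}
For each $k$ we call $\CountFalse(k,I_k)$, shown in Algorithm~\ref{alg:false}.
By monotonicity, $\lo\le f_k(i)\le\hi$ for all $i\in[a,b]$, so the answers in
lines 2 and 3 are correct. Line 4 is reached only if $\lo<\hi$, which implies
$a<b$. Thus the procedure terminates with the correct count for every $q$.

\begin{algorithm}[ht]
\caption{$\CountFalse(k,[a,b])$: Returns the number of false positives for $k$
in $[a,b]\subseteq I_k$.}\label{alg:false}
\begin{algorithmic}[1]
  \State $\lo:=A[a]+B[k-b]-D[k]$, \quad $\hi:=A[b]+B[k-a]-D[k]$
  \State \textbf{if} $[\lo,\hi]$ contains no non-zero multiple of $q$
         \textbf{then return} $0$
  \State \textbf{if} $\lo=\hi$ \textbf{then return} $b-a+1$
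  \State $m:=\lfloor(a+b)/2\rfloor$
  \State \textbf{return} $\CountFalse(k,[a,m])+\CountFalse(k,[m+1,b])$
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{Running time.}
Fix $k$. Each call takes constant time apart from its recursive calls, so it
suffices to count the intervals that get split. Consider the full bisection
tree of $I_k$. It has $O(\log 2L)$ levels, and neither the tree nor the values
$\lo,\hi$ at its nodes depend on $q$.

A node is split only if $\lo<\hi$ and $q$ divides a non-zero integer in
$[\lo,\hi]$. When $\lo<\hi$ there are at most $2(\hi-\lo)$ such integers, each
of absolute value at most $2M+2$. By~\eqref{eq:prime} and a union bound, the
node is split with probability $O((\hi-\lo)\log Q/Q)$. The intervals on one
level are disjoint, so by monotonicity their sum satisfies
\[
  \sum_{[a,b]}(\hi-\lo)
  =\sum_{[a,b]}\big(A[b]-A[a]\big)+\sum_{[a,b]}\big(B[k-a]-B[k-b]\big)
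  \;\le\;2M.
\]
Hence the expected number of splits per level is
$O(M\log Q/Q)=\Ot(\sqrt M)$. Summing over the levels and over the fewer than
$2L$ values of $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
If all entries of $A$ and $B$ are zero, then so are all entries of
$C:=A\oplus B$. Otherwise compute
$C':=\lfloor A/2\rfloor\oplus\lfloor B/2\rfloor$ recursively, where the
rounding is entrywise and preserves monotonicity. For every $k$ we have
$0\le C'[k]\le M$ and
\[
  2C'[k]\;\le\;C[k]\;\le\;2C'[k]+2 .
\]
Apply Lemma~\ref{lem:count} with $D=2C'+1$ and with $D=2C'+2$. Then $C[k]$ is
the largest candidate with a positive count, or $2C'[k]$ if both counts are
zero. The recursion has $O(\log 2M)$ levels, and each takes expected time
$\Ot(L\sqrt M)$.
\end{proof}

\begin{thebibliography}{CDXZ22}

\bibitem[AT19]{AT19}
K.~Axiotis and C.~Tzamos.
Capacitated dynamic programming: Faster knapsack and graph algorithms.
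In \emph{ICALP}, 2019.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse
lopsided graphs. Preprint, 2026.

\bibitem[BC22]{BC22}
K.~Bringmann and A.~Cassis.
Faster knapsack algorithms via bounded monotone min-plus-convolution.
In \emph{ICALP}, 2022. arXiv:2205.08493.

\bibitem[BC23]{BC23}
K.~Bringmann and A.~Cassis.
Faster 0-1-knapsack via near-convex min-plus-convolution.
In \emph{ESA}, 2023.

\bibitem[BDP24]{BDP24}
K.~Bringmann, A.~D\"urr, and A.~Polak.
Even faster knapsack via rectangular monotone min-plus convolution and
balancing. In \emph{ESA}, 2024. arXiv:2404.05681.

\bibitem[BHSS18]{BHSS18}
M.~Bateni, M.~Hajiaghayi, S.~Seddighin, and C.~Stein.
Fast algorithms for knapsack via convolution and prediction.
In \emph{STOC}, 2018.

\bibitem[CDXZ22]{CDXZ22}
S.~Chi, R.~Duan, T.~Xie, and T.~Zhang.
Faster min-plus product for monotone instances.
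In \emph{STOC}, 2022. arXiv:2204.04500.

\bibitem[CH22]{CH22}
T.~M. Chan and Q.~He.
More on change-making and related problems.
\emph{J. Comput. Syst. Sci.}, 124, 2022. arXiv:2110.02503.

\bibitem[DMZ23]{DMZ23}
M.~Deng, X.~Mao, and Z.~Zhong.
On problems related to unbounded SubsetSum: A unified combinatorial approach.
In \emph{SODA}, 2023. arXiv:2202.13484.

\bibitem[ES06]{ES06}
F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
\emph{Oper. Res. Lett.}, 34(5), 2006.

\bibitem[JPSX26]{JPSX26}
C.~Jin, J.~Park, B.~Saha, and Y.~Xu.
Deterministic monotone min-plus product and convolution.
arXiv:2605.07150, 2026.

\bibitem[JR19]{JR19}
K.~Jansen and L.~Rohwedder.
On integer programming and convolution.
In \emph{ITCS}, 2019.

\bibitem[Kle22]{Kle22}
K.-M. Klein.
On the fine-grained complexity of the unbounded SubsetSum and the Frobenius
problem. In \emph{SODA}, 2022.

\bibitem[MT90]{MT90}
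S.~Martello and P.~Toth.
An exact algorithm for large unbounded knapsack problems.
\emph{Oper. Res. Lett.}, 9(1), 1990.

\bibitem[Sho09]{Sho09}
V.~Shoup.
\emph{A Computational Introduction to Number Theory and Algebra}.
Cambridge University Press, second edition, 2009.

\bibitem[SS71]{SS71}
A.~Sch\"onhage and V.~Strassen.
Schnelle Multiplikation gro{\ss}er Zahlen.
\emph{Computing}, 7, 1971.

\bibitem[Vau26]{Vau26}
T.~Vaughn.
Simpler algorithms for knapsack, subset sum, and min-plus convolution.
arXiv:2609.37449, 2026.

\bibitem[Zho26]{Zho26}
H.~Zhou.
Bounded knapsack in truly subquadratic time.
arXiv:2611.15792, 2026.

\end{thebibliography}

\end{document}
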